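\documentclass{amsart}
\title{Gluing normed algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newcommand{\s}[1]{\mathscr{#1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\CAlg}{\mathbf{CAlg}}
\newcommand{\NAlg}{\mathbf{NAlg}}
\newcommand{\CMon}{\mathbf{CMon}}
\newcommand{\Fun}{\mathbf{Fun}}
\newcommand{\Fact}{\mathbf{Fact}}
\newcommand{\Span}{\mathbf{Span}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
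\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem \protect{\ref{thm:rings}}}
\newtheorem*{thmB}{Theorem \protect{\ref{thm:KU}}}
\newtheorem*{thmC}{Theorem \protect{\ref{thm:NSMC}}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\newtheorem{const}[thm]{Construction}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\maketitle

\begin{abstract}
We show that an $N_\infty$ structure can be assembled from ordinary $E_\infty$ structures, one conjugacy class of subgroups at a time, and that the only datum needed at each stage is a factorization of a canonical map. For every finite group and every indexing system, this identifies normed ring spectra with finite systems of nonequivariant $E_\infty$ rings and lifts of Frobenius maps. There is a parallel description of ultra-commutative global ring spectra. Such descriptions were known for groups of prime order and after inverting the group order. As an application, we prove that the norms on equivariant complex $K$-theory are determined by its $E_\infty$ structure, integrally and for every finite group. We conclude by determining which symmetric monoidal Mackey functors come from normed symmetric monoidal categories.
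\end{abstract}

\tableofcontents

\section{Introduction}

A commutative ring with an action of a finite group $G$ has more operations than its definition suggests. For subgroups $K\subset H$, multiplying together the translates of a $K$-fixed element produces an $H$-fixed element, and these norm maps cost nothing. Once the multiplication is only commutative up to coherent homotopy, the norms must be supplied separately. Blumberg and Hill's $N_\infty$ algebras \cite{BH} are $E_\infty$ algebras that have been supplied with some of them, and an indexing system $\cI$ records which ones. The norms of ring spectra are central to the solution of the Kervaire invariant problem \cite{HHR}.

How much has to be supplied? The definitions ask for a great deal: an operation for every admissible finite set, and an infinite hierarchy of homotopies relating these operations to one another and to restriction. In one setting, the answer is known to be very little. Rubin \cite{Rubin} showed that a symmetric monoidal category with a strict $G$-action acquires coherent norms as soon as one gives a functor and a natural isomorphism for each generating norm, subject to one equivariance condition. He calls the result a normed symmetric monoidal category (NSMC). His argument is tied to strict $G$-categories, and it does not apply to general $N_\infty$ spaces, to the equivariant symmetric monoidal categories of Hill and Hopkins \cite{HH}, or to ring spectra.

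In this paper, we answer the question in all of these settings. The case of ring spectra is the most important one, so we describe it first. A $G$-spectrum $A$ can be glued together from its geometric fixed points $\Phi^HA$ by means of Tate constructions \cite{GreenleesMay}, \cite{Glasman}, \cite{AMGR}, and the same is true of an $E_\infty$ ring in $G$-spectra. Norms add ring maps $\Phi^KA\to\Phi^HA$ to this picture, and the problem is to say how they interact with the gluing.

Suppose that an $\cI$-normed ring spectrum $A$ has been constructed over all subgroups of order less than $n$, and that $H$ has order $n$. Let $\cP$ be the family of proper subgroups of $H$. We can form two nonequivariant $E_\infty$ rings with an action of the Weyl group $W_GH$, namely
\[
\Lambda_HA=\colim_{H/K}\Phi^KA
\qquad\text{and}\qquad
T_HA=\Phi^HF(E\cP_+,A).
\]
The colimit is taken in $E_\infty$ rings, over the admissible orbits $H/K$ with $K\neq H$. Both rings depend only on the part of $A$ that is already present, and that part also determines a map $\varphi_H:\Lambda_HA\to T_HA$. We call it the \emph{Frobenius}.

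\begin{thmA}
Extending $A$ over the subgroups of order $n$ is the same thing as choosing, for each conjugacy class of such subgroups $H$, a $W_GH$-equivariant factorization
\[
\Lambda_HA\longrightarrow\Phi^HA\longrightarrow T_HA
\]
of the Frobenius through an $E_\infty$ ring. This correspondence is an equivalence of $\infty$-categories. The same holds for ultra-commutative global ring spectra, with the colimit taken over proper subquotients of $H$ and with $\Aut(BH)$ in place of $W_GH$.
\end{thmA}

There are no connectivity, finiteness, or completeness hypotheses. Each conjugacy class contributes one $E_\infty$ ring with a group action, two maps, and one homotopy, and all of the remaining coherences follow.

Two cases of this theorem were known. For $G=C_p$, Yang \cite{Yang} identified normed rings with lifts of the Tate-valued Frobenius of Nikolaus and Scholze \cite{NS}. At the other extreme, the rings $T_HA$ vanish once the group order is inverted. There, Wimmer \cite{Wimmer} identified commutative $G$-ring spectra with diagrams of $E_\infty$ rings on the orbit category, and Balderrama, Davies, and Linskens \cite{BDL} recently gave rational models for ultra-commutative rings and for general indexing systems. To our knowledge, no integral description has been given beyond prime order.

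Theorem \ref{thm:rings} comes from a general gluing theorem (Theorem \ref{thm:glue}), which also applies to $N_\infty$ spaces, to $\cI$-symmetric monoidal $\infty$-categories, and to normed algebras in any presentable normed $\infty$-category. The idea is as follows. Tensor products of commutative algebras are coproducts, so a normed algebra can be regarded as an \emph{additive} section of a fibration over a category of spans. Up to sums, every span is uniquely a restriction followed by a norm, and this is enough to run Reedy's induction. Gluing by factorizations is an old idea. It appears in the theory of Reedy categories \cite[\S A.2.9]{HTT}, \cite{HRS} and in MacPherson and Vilonen's construction of perverse sheaves \cite{MV}, and our Reedy structures are a homotopical version of the linear Reedy categories of Dalezios and \v{S}\v{t}ov\'i\v{c}ek \cite{DS}. For spectral Mackey functors, the gluing theorem is ordinary isotropy separation.

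The theorem turns the classification of norms into a finite sequence of lifting problems for $E_\infty$ rings. We solve them for the complex $K$-theory spectrum $KU_G$, which has a strictly commutative model by work of Joachim \cite{Joachim}.

\begin{thmB}
For every finite group $G$ and every indexing system $\cI$, the space of $\cI$-normed structures on the $E_\infty$ ring $KU_G$ is connected.
\end{thmB}

Bohmann, Hazel, Ishak, K\k{e}dziorek, and May \cite{BHIKM} proved a uniqueness theorem for the rationalization of $KU_G$ when $G$ is abelian. Theirs starts from homotopy groups, whereas ours fixes the $E_\infty$ structure, but ours is integral and allows any finite group.

Lastly, we return to categories. Rubin related one class of examples in Guillou--May--Merling--Osorno's theory \cite{GM}, \cite{GMMO} to one class of examples in Hill and Hopkins' theory. It is known that the first theory maps to the second and is not onto \cite{HH}, and Lenz \cite{Lenz} has described the first up to weak equivalence. We identify the image up to equivalence of categories.

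\begin{thmC}
An $\cI$-symmetric monoidal category $\ul{C}$ comes from a NSMC if and only if $\ul{C}(G/H)\to\ul{C}(G/e)^{hH}$ is fully faithful for every $H$. When $\cI$ is complete, the same condition characterizes those that come from permutative $G$-categories.
\end{thmC}

\subsection*{Organization} In \S\ref{sec:defs}, we define Reedy structures and normed algebras. We state the gluing theorem and deduce the description of normed ring spectra in \S\ref{sec:glue}, and we prove the gluing theorem in \S\ref{sec:proof}. The last two sections treat $K$-theory (\S\ref{sec:KU}) and NSMCs (\S\ref{sec:NSMC}).

\subsection*{Conventions} All groups are finite, and this includes the groups seen by a global spectrum. Limits, colimits, and group actions are meant in the sense of $\infty$-categories \cite{HTT}, \cite{HA} unless they are called strict. We write $\Sp^H$ for genuine $H$-spectra, $\CAlg$ for $E_\infty$ ring spectra, and $\CMon$ for commutative monoids in spaces. A functor between semiadditive $\infty$-categories is \emph{additive} if it preserves finite sums.

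\providecommand{\ul}[1]{\underline{#1}}

\section{Categories of normed algebras}\label{sec:defs}

\subsection{Reedy structures} We begin with the shape of our diagrams. Recall that the mapping spaces of a semiadditive $\infty$-category are commutative monoids.

\begin{defn}\label{defn:reedy}
Let $\Theta$ be a small semiadditive $\infty$-category. A \emph{Reedy structure} on $\Theta$ consists of subcategories $\Theta^+$ and $\Theta^-$ with the same maximal subgroupoid $\s{G}$, whose objects are called \emph{atoms}, and a \emph{degree} function $d:\pi_0\s{G}\to\{1,2,\dots\}$. We require that
\begin{enumerate}[label=(R\arabic*)]
\item every object of $\Theta$ is a finite sum of atoms,
\item noninvertible morphisms of $\Theta^+$ raise degree, and noninvertible morphisms of $\Theta^-$ lower degree, and
\item for all atoms $X$ and $Y$, the composition map
\[
K(X,Y):=\colim_{Z\in\s{G}}\ \Theta^-(X,Z)\times\Theta^+(Z,Y)\longrightarrow\Theta(X,Y)
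\]
exhibits $\Theta(X,Y)$ as the free commutative monoid on the space $K(X,Y)$.
\end{enumerate}
\end{defn}

\begin{nota}
Let $\s{G}_n$ be the groupoid of atoms of degree $n$, and let $\Theta_n\subset\Theta$ be the full subcategory on the finite sums of atoms of degree at most $n$. For an atom $X$, let $\partial^+X\subset\Theta^+_{/X}$ and $\partial^-X\subset\Theta^-_{X/}$ be the full subcategories on the noninvertible morphisms.
\end{nota}

\begin{ex}\label{ex:G}
Let $\cI$ be an indexing system for $G$. A map $f:Z\to Y$ of finite $G$-sets is \emph{admissible} if each fiber $f^{-1}(y)$ is an admissible $G_y$-set. Let $\Theta_{\cI}$ be the $(2,1)$-category of finite $G$-sets and spans $X\leftarrow Z\to Y$ whose right leg is admissible. It is semiadditive under disjoint union.

The atoms are the orbits, and $d(G/H)=|H|$. The subcategory $\Theta^-$ consists of the backward maps between orbits, and $\Theta^+$ consists of the admissible forward maps between orbits. The space $K(X,Y)$ is the groupoid of spans whose apex is an orbit, so (R3) is the decomposition of an apex into orbits. The groupoid $\s{G}_n$ is the union of the groupoids $BW_GH$ over the conjugacy classes of subgroups of order $n$.
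\end{ex}

\begin{ex}\label{ex:gl}
Let $\Theta_{\gl}$ be the $\infty$-category of finite groupoids and spans whose right leg is faithful. It is also semiadditive under disjoint union. The atoms are the connected groupoids, and $d(BH)=|H|$. The subcategory $\Theta^-$ consists of the faithful backward maps. The subcategory $\Theta^+$ consists of the spans $BQ\leftarrow BK\to BH$ in which $K\to Q$ is surjective and $K\to H$ is injective. These compose, because the pullback of an injection along a surjection is connected. Axiom (R3) holds because an apex is the union of its components, and a map of connected groupoids factors uniquely as a surjection followed by an injection.
\end{ex}

\subsection{Additive sections} Next, we describe the coefficients.

\begin{defn}
A \emph{coefficient fibration} over $\Theta$ is a cocartesian fibration $p:\s{E}\to\Theta$ such that $\s{E}$ is semiadditive, the fibers $\s{E}_X$ are presentable, and the transport functors $f_*$ preserve colimits. We write $f^R$ for the right adjoint of $f_*$.

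Given an additive functor $\Xi\to\Theta$, let $\Gamma(\Xi)$ be the $\infty$-category of additive lifts $\Xi\to\s{E}$, and let $\Gamma_n=\Gamma(\Theta_n)$.
\end{defn}

The sum of $a\in\s{E}_X$ and $a'\in\s{E}_{X'}$ in $\s{E}$ is the object $i_*a\sqcup i'_*a'$ of $\s{E}_{X\oplus X'}$, where $i$ and $i'$ are the inclusions. Thus a lift $A$ is additive if and only if $A(0)$ is initial and the maps
\begin{equation}\label{eq:add}
i_*A(X)\sqcup i'_*A(X')\longrightarrow A(X\oplus X')
\end{equation}
are equivalences. Note that $\Gamma_0$ is contractible and $\Gamma(\Theta)=\lim_n\Gamma_n$.

\begin{ex}\label{ex:const}
If $\s{D}$ is presentable, then $\Theta\times\CMon(\s{D})\to\Theta$ is a coefficient fibration, and $\Gamma(\Theta)$ is the $\infty$-category of product-preserving functors $\Theta\to\s{D}$ \cite[Corollary 2.5]{GGN}. Take $\Theta=\Theta_{\cI}$. When $\s{D}$ is spaces, these are the $N_\infty$ spaces of type $\cI$, by a theorem of Marc \cite{Marc}. When $\s{D}$ is categories or $\infty$-categories, they are the $\cI$-symmetric monoidal categories or $\infty$-categories.
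\end{ex}

\subsection{Normed algebras} The following definitions are those of Bachmann and Hoyois \cite{BHo}; see also \cite{NardinShah}.

\begin{defn}\label{defn:nalg}
A \emph{normed $\infty$-category} is a product-preserving functor $\s{C}$ from $\Theta$ to $\infty$-categories. Each $\s{C}(X)$ is then symmetric monoidal. We call $\s{C}$ \emph{presentable} if each $\s{C}(X)$ is presentably symmetric monoidal and each $f_*$ preserves sifted colimits.

Let $\s{C}^\otimes\to\Theta$ be the associated cocartesian fibration. A \emph{normed algebra} is a product-preserving section that takes $\Theta^-$ to cocartesian morphisms. We write $\NAlg(\s{C})$ for the $\infty$-category of these, and $\NAlg_n(\s{C})$ for the analogous $\infty$-category of sections over $\Theta_n$.
\end{defn}

\begin{ex}\label{ex:Sp}
Restriction, inflation, and the Hill--Hopkins--Ravenel norm make $G/H\mapsto\Sp^H$ and $BH\mapsto\Sp^H$ into presentable normed $\infty$-categories over $\Theta_{\cI}$ and $\Theta_{\gl}$ \cite[\S9]{BHo}, \cite{LLP}. Normed algebras over $\Theta_{\cI}$ are the \emph{$\cI$-normed ring spectra}. For the minimal indexing system they are the $E_\infty$ rings in $\Sp^G$ \cite{Stewart}, and for the complete one they are the strictly commutative $G$-ring spectra \cite[Theorem A]{LLP}. Normed algebras over $\Theta_{\gl}$ are Schwede's ultra-commutative global ring spectra \cite[Theorem E]{LLP}.
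\end{ex}

The total category $\s{C}^\otimes$ is not semiadditive, but an Eckmann--Hilton argument lets us replace it with one that is.

\begin{lem}\label{lem:EH}
If $\s{C}$ is a presentable normed $\infty$-category, then
\[
\s{E}=\CMon(\s{C}^\otimes)\longrightarrow\CMon(\Theta)\simeq\Theta
\]
is a coefficient fibration with fibers $\CAlg(\s{C}(X))$. The forgetful functor $\s{E}\to\s{C}^\otimes$ identifies $\NAlg_n(\s{C})$ with the full subcategory of $\Gamma_n$ on the sections that take $\Theta^-\cap\Theta_n$ to cocartesian morphisms.
\end{lem}

\begin{proof}
Since $\s{C}$ preserves products, $\s{C}^\otimes$ has finite products, and a cone lying over a product cone of $\Theta$ is a product cone exactly when its legs are cocartesian. Therefore $\s{E}$ is defined and semiadditive. A commutative monoid lying over $X$ is a section of the operadic fibration of $\s{C}(X)$ that preserves inert morphisms, which is to say a commutative algebra in $\s{C}(X)$.

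Levelwise cocartesian transport along $f$ preserves this condition. Hence $\s{E}\to\Theta$ is cocartesian, its transport functors are $\CAlg(f_*)$, and a morphism of $\s{E}$ is cocartesian exactly when its image in $\s{C}^\otimes$ is. The functors $\CAlg(f_*)$ preserve sifted colimits and tensor products, and hence all colimits. Finally, a product-preserving functor out of a semiadditive $\infty$-category lifts uniquely to commutative monoids \cite[Corollary 2.5]{GGN}. Applying this to functors from $\Theta_n$ to $\s{C}^\otimes$ and to $\Theta$ gives the last claim.
\end{proof}

\section{The gluing theorem}\label{sec:glue}

In this section, we state the gluing theorem and work out what it says about ring spectra. Its proof is given in \S\ref{sec:proof}.

\subsection{The general statement}

\begin{defn}
Given functors $L,M:\s{A}\to\s{S}$ and a transformation $\theta:L\to M$, let
\[
\Fact(\theta)=\s{A}\times_{\Fun([1],\s{S})}\Fun([2],\s{S}).
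\]
An object is an $A\in\s{A}$ together with a factorization $LA\to B\to MA$ of $\theta_A$. We abbreviate it to $(A,B)$.
\end{defn}

The fiber of $\Map((A,B),(A',B'))\to\Map(A,A')$ over a map $u$ is the space of maps $B\to B'$ under $LA$ and over $MA'$. In other words, there is a pullback formula
\begin{equation}\label{eq:maps}
\Map((A,B),(A',B'))\simeq\Map(A,A')\times_{P}\Map(B,B'),
\end{equation}
where $P=\Map(LA,B')\times_{\Map(LA,MA')}\Map(B,MA')$.

Now fix a Reedy structure on $\Theta$, a coefficient fibration $p$, and $n\geq1$. Let $\s{S}_n$ be the $\infty$-category of sections of $p$ over $\s{G}_n$. It is the product of the $\infty$-categories $(\s{E}_X)^{h\Aut(X)}$ over the equivalence classes of atoms of degree $n$. Let
\[
j^*:\Gamma_n\to\Gamma_{n-1}\qquad\text{and}\qquad e:\Gamma_n\to\s{S}_n
\]
be the restriction functors.

\begin{thm}\label{thm:glue}
\begin{enumerate}
\item The functor $j^*$ has fully faithful left and right adjoints $j_!$ and $j_*$. For $X\in\s{G}_n$, they are given by
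\[
(j_!A)(X)\simeq\colim_{(f:Y\to X)\in\partial^+X}f_*A(Y),
\qquad
(j_*A)(X)\simeq\lim_{(g:X\to Y)\in\partial^-X}g^RA(Y).
\]
\item Let $L=ej_!$ and $M=ej_*$, and let $\theta:L\to M$ be induced by the canonical map $j_!\to j_*$. Then the functor
\[
\Psi:\Gamma_n\to\Fact(\theta),\qquad
\Psi Z=\big(j^*Z,\ ej_!j^*Z\to eZ\to ej_*j^*Z\big),
\]
is an equivalence.
\end{enumerate}
\end{thm}

We write $L_XA$ and $M_XA$ for the values of $LA$ and $MA$ at $X$. The $(f,g)$ component of $\theta$ is adjoint to the structure map of $A$ along $gf$, which is a morphism of $\Theta_{n-1}$. For spans of $G$-sets, this is the double coset formula.

\begin{ex}
In Example \ref{ex:const}, the theorem builds an $N_\infty$ space $X$ from $W_GH$-equivariant factorizations
\[
\colim_{H/K\text{ admissible},\ K\neq H}X^K\longrightarrow X^H\longrightarrow\lim_{H/K,\ K\neq H}X^K
\]
in $E_\infty$ spaces. It builds an $\cI$-symmetric monoidal $\infty$-category in the same way from ordinary symmetric monoidal $\infty$-categories.
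\end{ex}

Combining the theorem with Lemma \ref{lem:EH} gives the following.

\begin{cor}\label{cor:nalg}
Let $\s{C}$ be a presentable normed $\infty$-category. Then $\Psi$ identifies $\NAlg_n(\s{C})$ with the full subcategory of $\Fact(\theta)$ on the pairs $(A,B)$ such that $A\in\NAlg_{n-1}(\s{C})$ and the map $g_*B_X\to A(Y)$ adjoint to $B_X\to M_XA\to g^RA(Y)$ is an equivalence, for all $X\in\s{G}_n$ and $g\in\partial^-X$.
\end{cor}

\subsection{Normed ring spectra}\label{subsec:rings}

Let $\Theta$ be $\Theta_{\cI}$ or $\Theta_{\gl}$, and write $\NAlg_n$ for $\NAlg_n(\Sp)$ as in Example \ref{ex:Sp}. If $X$ is the atom $G/H$ or $BH$, we write $\Sp^X=\Sp^H$ and $\Phi^X=\Phi^H$. The first part of the next construction appears in \cite{Wimmer} and \cite{BDL}.

\begin{const}\label{const:frob}
The functor $\Phi^X:\Sp^X\to\Sp$ is a symmetric monoidal localization. For $f:Y\to X$ in $\Theta^+$, the functor $f_*$ is an inflation followed by a norm, so $\Phi^Xf_*\simeq\Phi^Y$ \cite[Appendix B]{HHR}. Therefore $f_*$ descends to an equivalence between the localizations. The space of symmetric monoidal self-equivalences of $\Sp$ is contractible \cite[Corollary 4.8.2.19]{HA}, so the resulting diagram of localizations is canonically constant. Thus $\Phi$ is natural on $\Theta^+$. A normed ring $A$ therefore gives a functor $X\mapsto\Phi^XA:=\Phi^X(A(X))$ from $\Theta^+$ to $\CAlg$, and we also obtain a functor $\Phi:\s{S}_n\to\Fun(\s{G}_n,\CAlg)$.

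For $A\in\NAlg_{n-1}$, define the \emph{Frobenius} to be
\[
\varphi=\Phi\theta:\Lambda A=\Phi LA\longrightarrow\Phi MA=TA.
\]
Since $\Phi^X$ preserves colimits of commutative algebras, we have
\[
\Lambda_XA\simeq\colim_{(Y\to X)\in\partial^+X}\Phi^YA\qquad\text{in }\CAlg.
\]
To identify $T_XA$, note that $\partial^-X$ is opposite to the category of orbits $H/K$ with $K\neq H$. The restriction functor
\[
\rho:\Sp^X\longrightarrow\lim_{(X\to Y)\in\partial^-X}\Sp^Y
\]
has a fully faithful right adjoint $\rho^R$, and $\rho^R\rho\simeq F(E\cP_+,-)$ \cite[Theorem 6.42]{MNN}. The normed ring $A$ restricts to a commutative algebra $A_\partial$ in the target of $\rho$, and Theorem \ref{thm:glue}(1) says that $M_XA\simeq\rho^RA_\partial$. In this sense, $T_XA\simeq\Phi^HF(E\cP_+,A)$.
\end{const}

\begin{thm}\label{thm:rings}
For every $n\geq1$, the functor
\[
\NAlg_n\longrightarrow\Fact\big(\varphi:\Lambda\to T\big),\qquad
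A\longmapsto\big(j^*A,\ \Lambda j^*A\to\Phi eA\to Tj^*A\big),
\]
is an equivalence. Here $\Lambda$ and $T$ are regarded as functors $\NAlg_{n-1}\to\Fun(\s{G}_n,\CAlg)$.
\end{thm}

\begin{proof}
Since $M_XA\simeq\rho^RA_\partial$ and $\rho^R$ is fully faithful, the condition in Corollary \ref{cor:nalg} says that $\rho$ inverts $B_X\to M_XA$ for every $X\in\s{G}_n$.

The functor $\Phi^X$ has a fully faithful right adjoint $\sigma$, and $\rho\sigma=0$. For any $N\in\CAlg(\Sp^X)$, the induced functor
\[
\Phi^X:\CAlg(\Sp^X)_{/N}\longrightarrow\CAlg_{/\Phi^XN}
\]
has the right adjoint $C\mapsto N\times_{\sigma\Phi^XN}\sigma C$. The functors $\rho$ and $\Phi^X$ are exact and jointly conservative. It follows that this right adjoint is fully faithful, and that its image consists of the maps $B\to N$ that $\rho$ inverts. As $\s{G}_n$ is a groupoid, these adjunctions assemble into an adjunction between $(\s{S}_n)_{/MA}$ and $\Fun(\s{G}_n,\CAlg)_{/TA}$ with the same properties.

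Given a factorization $\Lambda A\to C\to TA$, let $B\to MA$ be the image of $C$ under the right adjoint. The map $\Lambda A\to C$ is adjoint to a map $LA\to B$ over $MA$, and the pair $(A,B)$ maps to $(A,C)$. This proves essential surjectivity.

Now suppose $(A,B)$ and $(A',B')$ satisfy the condition, and fix a map $A\to A'$. Since $B'\to MA'$ is in the image of the right adjoint, maps $B\to B'$ under $LA$ and over $MA'$ are the same as maps $\Phi B\to\Phi B'$ under $\Lambda A$ and over $TA'$. This proves full faithfulness.
\end{proof}

\begin{ex}
Let $G=C_p$, with all norms. The first stage is an $E_\infty$ ring $A$ with a $C_p$-action. The second is a factorization $A_{hC_p}\to\Phi^{C_p}A\to A^{tC_p}$, where the orbits are formed in $\CAlg$. This is the description in \cite{Yang}. In the global case the action is trivial, and $\Lambda_{BC_p}A=A\otimes A_{hC_p}$ has one factor for the inflation and one for the norm.
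\end{ex}

\begin{rem}
If $|H|$ is invertible in $A$, then an idempotent of the Burnside ring splits the isotropy separation sequence, and $T_XA=0$. A factorization is then just a cocone on the diagram $Y\mapsto\Phi^YA$. So if all of the group orders are invertible, a normed ring is the same thing as a functor $\Theta^+\to\CAlg$, in agreement with \cite{Wimmer} and \cite{BDL}.
\end{rem}

For $R\in\CAlg(\Sp^G)$, let $\s{N}_{\cI}(R)$ be the fiber over $R$ of the forgetful functor from $\cI$-normed ring spectra. That functor is conservative, so this is a space.

\begin{cor}\label{cor:tower}
There is a tower $\s{N}_{\cI}(R)=\s{N}_{|G|}\to\cdots\to\s{N}_1\to\s{N}_0=*$ in which the fiber of $\s{N}_n\to\s{N}_{n-1}$ over $A$ is
\[
\prod_{(H),\ |H|=n}\Map_{\CAlg_{/T_HR}}\big(\Lambda_HA,\Phi^HR\big)^{hW_GH}.
\]
\end{cor}

\begin{proof}
Let $\s{N}_n$ be the corresponding fiber for sections over $\Theta_n$, and apply Theorem \ref{thm:rings} to both $\cI$ and the minimal indexing system. The two Reedy structures have the same $\Theta^-$, so the forgetful functor commutes with $j_*$ and hence with $T$. For the minimal indexing system, $\partial^+X$ is empty and $\Lambda$ is the initial ring. Thus the forgetful functor takes a factorization $\Lambda A\to C\to TA$ to its second map, and the fiber is the space of equivariant lifts of $\varphi$.
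\end{proof}

\section{The proof of the gluing theorem}\label{sec:proof}

We first compute Kan extensions of additive sections, and then we use them to compare the free objects on the two sides of $\Psi$.

\subsection{Kan extensions}

\begin{lem}\label{lem:kan}
Let $\phi:\Xi\to\Theta$ be an additive functor between small semiadditive $\infty$-categories.
\begin{enumerate}
\item Colimits in $\Gamma(\Xi)$ exist and are computed objectwise.
\item Restriction $\Gamma(\Theta)\to\Gamma(\Xi)$ has a left adjoint $\phi_!$, which is fully faithful if $\phi$ is.
\item Let $i\mapsto(Z_i,f_i:\phi Z_i\to Y)$ be a small diagram in $\Xi_{/Y}=\Xi\times_\Theta\Theta_{/Y}$. Suppose that
\[
\colim_i\Xi(U,Z_i)\longrightarrow\Theta(\phi U,Y)
\]
is an equivalence in $\CMon$, for all $U$ in a set that generates $\Xi$ under finite sums. Then $\colim_i(f_i)_*A(Z_i)\to(\phi_!A)(Y)$ is an equivalence for every $A\in\Gamma(\Xi)$.
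\end{enumerate}
The dual statements hold for limits and right adjoints, with $f^R$ in place of $f_*$.
\end{lem}

\begin{proof}
Colimits of arbitrary lifts are objectwise, because the fibers are cocomplete and transport preserves colimits. Condition \eqref{eq:add} is stable under such colimits, which proves (1).

For the same reason, restriction of arbitrary lifts has a left adjoint, given by relative left Kan extension \cite[\S4.3]{HTT}:
\[
(\phi_!A)(Y)=\colim_{(Z,f)\in\Xi_{/Y}}f_*A(Z).
\]
It is fully faithful if $\phi$ is. We must evaluate it when $A$ is additive.

In that case, the functor $(Z,f)\mapsto f_*A(Z)$ preserves finite coproducts. By \cite[Proposition 5.5.8.15]{HTT}, it extends to a colimit-preserving functor
\[
W_Y:\cP_\Sigma(\Xi_{/Y})\simeq\cP_\Sigma(\Xi)_{/h_Y}\longrightarrow\s{E}_Y,
\qquad h_Y=\Theta(\phi(-),Y),
\]
where $\cP_\Sigma$ denotes product-preserving presheaves of spaces. The terminal object $h_Y$ is the colimit of the Yoneda embedding of $\Xi_{/Y}$, so $W_Y(h_Y)=(\phi_!A)(Y)$. Since $\Xi$ is semiadditive, $\cP_\Sigma(\Xi)$ is the $\infty$-category of additive functors $\Xi^{\op}\to\CMon$, and its colimits are objectwise. The hypothesis of (3) therefore says that $h_Y$ is the colimit of the representables $Z_i$. Applying $W_Y$ proves (3).

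It remains to see that $\phi_!A$ is additive. For $i:Y\to Y\oplus Y'$, the functors $i_*W_Y$ and $W_{Y\oplus Y'}$ agree on objects over $h_Y$, because they preserve colimits and agree on representables. Since $h_{Y\oplus Y'}$ is the coproduct of $h_Y$ and $h_{Y'}$, it follows that \eqref{eq:add} is an equivalence for $\phi_!A$. Similarly, $h_0$ is initial, so $(\phi_!A)(0)$ is initial. This proves (2).

We have used only that $\s{E}$ is semiadditive, that the fibers are cocomplete, and that transport preserves colimits. These properties also hold for $\s{E}^{\op}\to\Theta^{\op}$, whose transport functors are opposite to the $f^R$. This gives the dual statements.
\end{proof}

\begin{cor}\label{cor:free}
For an atom $X\in\Theta_n$, evaluation $\Gamma_n\to\s{E}_X$ has a left adjoint $F_X$. For every atom $Y\in\Theta_n$, the canonical map
\[
\colim_{k\in K(X,Y)}k_*b\longrightarrow(F_Xb)(Y)
\]
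is an equivalence. Moreover, $\Gamma_n$ is presentable.
\end{cor}

\begin{proof}
The $(2,1)$-category $\Xi$ of spans of finite sets is the free semiadditive $\infty$-category on one object \cite{Harpaz}. Let $\phi:\Xi\to\Theta_n$ classify $X$. Then $\Gamma(\Xi)\simeq\s{E}_X$, and $F_X=\phi_!$. Apply Lemma \ref{lem:kan}(3) to the diagram that sends $k\in K(X,Y)$ to the one-point set, equipped with the map $k$. The mapping space $\Xi(*,*)$ is the free commutative monoid on a point, so the hypothesis is exactly (R3).

The evaluations at atoms preserve colimits and have left adjoints, and they are jointly conservative by (R1). Hence $\Gamma_n$ is generated under colimits by a set of $\kappa$-compact objects $F_Xb$ for some $\kappa$, and it is presentable.
\end{proof}

\subsection{The adjoints of $j^*$}

Write $K_{<n}(U,X)\subset K(U,X)$ for the summand on which the intermediate atom $Z$ has degree less than $n$.

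\begin{lem}\label{lem:boundary}
Let $X$ be an atom of degree $n$, and let $U$ be an atom. The map
\[
\colim_{(Y\to X)\in\partial^+X}K(U,Y)\longrightarrow K(U,X)
\]
is the inclusion of $K_{<n}(U,X)$. The complementary summand is empty if $d(U)<n$, and it is $\s{G}(U,X)$ if $d(U)=n$.
\end{lem}

\begin{proof}
The functor $K(U,-)$ on $\Theta^+$ is a colimit of functors $\Theta^+(Z,-)$, so we consider the map $\colim_Y\Theta^+(Z,Y)\to\Theta^+(Z,X)$. If $d(Z)\geq n$, its source is empty by (R2). If $d(Z)<n$, then every $h:Z\to X$ is an object of $\partial^+X$. The fiber over $h$ is the colimit of the functor corepresented by $h$ on $\partial^+X$, and this is contractible. This proves the first claim. The second follows from (R2), since a factorization $U\to Z\to X$ has $d(Z)\leq d(U)$ and $d(Z)\leq n$, with equality only for invertible maps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glue}(1)]
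Apply Lemma \ref{lem:kan} to $\Theta_{n-1}\subset\Theta_n$ and the diagram $\partial^+X$. For an atom $U$ of degree less than $n$, the map $\colim_Y\Theta(U,Y)\to\Theta(U,X)$ is obtained by applying the free commutative monoid functor to the map in Lemma \ref{lem:boundary}. It is therefore an equivalence, and this gives the formula for $j_!$. Interchanging $\Theta^+$ and $\Theta^-$ gives a Reedy structure on $\Theta^{\op}$, so the formula for $j_*$ follows by duality.
\end{proof}

\subsection{The equivalence} We prove Theorem \ref{thm:glue}(2) in three steps. The functors $j^*$ and $e$ preserve limits and colimits, and they are jointly conservative. In particular, $e$ has a left adjoint $F$, and $L=ej_!$ preserves colimits.

\subsubsection{Step 1:} We claim that for every $b\in\s{S}_n$, the unit of $F\dashv e$ and the counit of $j_!\dashv j^*$ give an equivalence
\begin{equation}\label{eq:key}
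b\sqcup Lj^*Fb\xrightarrow{\ \simeq\ }eFb.
\end{equation}
Both sides preserve colimits in $b$. We may therefore assume that $b$ is the left Kan extension of an object $b_0\in\s{E}_X$ along $\{X\}\to\s{G}_n$, so that $Fb=F_Xb_0$.

Fix $X'\in\s{G}_n$, and consider the colimit-preserving functor
\[
W:\{\text{spaces over }\Theta(X,X')\}\longrightarrow\s{E}_{X'},\qquad
W(S)=\colim_{k\in S}k_*b_0.
\]
Then $b(X')=W(\s{G}(X,X'))$, and $(eFb)(X')=W(K(X,X'))$ by Corollary \ref{cor:free}. By Theorem \ref{thm:glue}(1), Corollary \ref{cor:free}, and Lemma \ref{lem:boundary},
\[
L_{X'}j^*Fb\simeq\colim_{(f:Y\to X')\in\partial^+X'}\ \colim_{k\in K(X,Y)}(fk)_*b_0\simeq W(K_{<n}(X,X')).
\]
All three identifications are compatible with the canonical maps $k_*b_0\to(F_Xb_0)(X')$. Thus the value of \eqref{eq:key} at $X'$ is obtained by applying $W$ to
\[
\s{G}(X,X')\sqcup K_{<n}(X,X')\longrightarrow K(X,X'),
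\]
which is an equivalence by Lemma \ref{lem:boundary}.

\subsubsection{Step 2:} We claim that for every $D'=(A',B')$ in $\Fact(\theta)$, every $A\in\Gamma_{n-1}$, and every $b\in\s{S}_n$, the evident maps
\begin{equation}\label{eq:corep}
\Map(\Psi j_!A,D')\to\Map(A,A')
\qquad\text{and}\qquad
\Map(\Psi Fb,D')\to\Map(b,B')
\end{equation}
are equivalences.

In the factorization $\Psi j_!A=(A,B)$, the map $LA\to B$ is an equivalence. Hence $\Map(B,B')\to P$ is an equivalence in \eqref{eq:maps}, and the first claim follows.

In the factorization $\Psi Fb=(A,B)$, we have $A=j^*Fb$, and $B\simeq LA\sqcup b$ by Step 1. Hence
\[
P\simeq\Map(LA,B')\times\Map(b,MA'),\qquad
\Map(B,B')\simeq\Map(LA,B')\times\Map(b,B'),
\]
and \eqref{eq:maps} becomes
\[
\Map(\Psi Fb,D')\simeq\Map(j^*Fb,A')\times_{\Map(b,MA')}\Map(b,B').
\]
The map $\Map(j^*Fb,A')\to\Map(b,MA')$ in this pullback is the equivalence given by the adjunction $j^*F\dashv ej_*$. The second claim follows.

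\subsubsection{Step 3:} Let $V:\Fact(\theta)\to\Gamma_{n-1}\times\s{S}_n$ be the forgetful functor, which is conservative. Since $L$ preserves colimits, formula \eqref{eq:maps} shows that a cocone in $\Fact(\theta)$ is a colimit whenever its image under $V$ is. The composite $V\Psi=(j^*,e)$ preserves colimits and is conservative, so the same is true of $\Psi$.

Since $\Gamma_n$ is presentable and $\Fact(\theta)$ is locally small, $\Psi$ has a right adjoint $Q$. By adjunction, the equivalences \eqref{eq:corep} say that the two components
\[
j^*QD'\to A'\qquad\text{and}\qquad eQD'\to B'
\]
of the counit $\Psi QD'\to D'$ are equivalences. Hence the counit is an equivalence. Since $\Psi$ is conservative, the unit is an equivalence as well. This completes the proof of Theorem \ref{thm:glue}. \qed

\section{Norms on equivariant $K$-theory}\label{sec:KU}

We now solve the lifting problems of Corollary \ref{cor:tower} for complex $K$-theory. Throughout this section, $R$ is an $E_\infty$ ring in $\Sp^G$ whose underlying homotopy ring is $KU_G$.

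\begin{thm}\label{thm:KU}
For every indexing system $\cI$, the space $\s{N}_{\cI}(R)$ is empty or connected. It is connected when $R$ is the standard $E_\infty$ ring $KU_G$.
\end{thm}

The second sentence follows from the first, because the standard structure underlies a strictly commutative ring \cite{Joachim}, which has all norms \cite[Theorem A]{LLP}. The nonequivariant analogue of the theorem is Baker and Richter's uniqueness of the $E_\infty$ structure on $KU$ \cite{BR}.

\subsection{Geometric fixed points} The following calculation is standard.

\begin{lem}\label{lem:PhiKU}
If $H$ is not cyclic, then $\Phi^HR=T_HR=0$. If $H$ is cyclic of order $n>1$, then $\Phi^HR\to T_HR$ induces the inclusion
\[
\bZ[\zeta_n,1/n][\beta^{\pm1}]\subset\bZ[\zeta_n]^\wedge_n[1/n][\beta^{\pm1}],\qquad|\beta|=2,
\]
on homotopy groups. In particular, $T_HR$ is rational. The formal group of $\Phi^HR$ is multiplicative.
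\end{lem}

\begin{proof}
The spectrum $\Phi^HKU_G$ vanishes for noncyclic $H$ \cite[\S5]{MNN2}, and $T_HR$ is an algebra over $\Phi^HR$.

If $H$ is cyclic, then $E\cP=S(\infty V)$ for the reduced complex regular representation $V$. By the Thom isomorphism, $\Phi^H$ inverts the Euler class
\[
\epsilon=\prod_{i=1}^{n-1}(1-x^i)\in RU(H)=\bZ[x]/(x^n-1),
\]
and $F(E\cP_+,-)$ completes at it. The element $\epsilon$ takes the value $n$ at the primitive $n$th roots of unity, and it vanishes at the other $n$th roots. So it annihilates the kernel of $RU(H)\to\bZ[\zeta_n]$ and maps to $n$. Since $RU(H)$ is Noetherian, we obtain $RU(H)[1/\epsilon]=\bZ[\zeta_n,1/n]$ and $RU(H)^\wedge_\epsilon[1/\epsilon]=\bZ[\zeta_n]^\wedge_n[1/n]$. The last claim holds because $\Phi^HR$ receives a map of homotopy rings from $KU$.
\end{proof}

\subsection{Spaces of lifts} By a \emph{$\bQ$-space}, we mean a connected space whose homotopy groups, including $\pi_1$, are rational vector spaces.

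\begin{lem}\label{lem:Qspace}
Suppose a finite group $W$ acts on a $\bQ$-space $Y$, and $Y^{hW}$ is nonempty. Then $Y^{hW}$ is a $\bQ$-space, and $Y^{hW}\to Y$ is injective on homotopy groups.
\end{lem}

\begin{proof}
Use a homotopy fixed point as base point. Since $H^s(W;\pi_tY)=0$ for $s>0$, induction up the Postnikov tower shows that $Y^{hW}$ is connected and that $\pi_t(Y^{hW})=(\pi_tY)^W$.
\end{proof}

Now let $H$ be cyclic of order $n>1$, and set $B=\Phi^HR$ and $T=T_HR$. For an $E_\infty$ ring $A$ over $T$, let $\s{L}(A)$ be the space of maps $A\to B$ over $T$.

\begin{lem}\label{lem:lifts}
Let $K$ and $K'$ be subgroups of $H$, and let $A=\Phi^KR$ and $A'=\Phi^{K'}R$. Suppose given any maps $A'\to A\to T$ of $E_\infty$ rings such that $\s{L}(A)$ is nonempty. Then $\s{L}(A)$ is a $\bQ$-space, and $\s{L}(A)\to\s{L}(A')$ is an equivalence.
\end{lem}

\begin{proof}
We use the arithmetic square $B\simeq B_{\bQ}\times_{\widehat{B}_{\bQ}}\widehat{B}$, where $\widehat{B}=\prod_{\ell\nmid n}B^\wedge_\ell$.

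First we consider maps to $\widehat{B}$. For $\ell\nmid n$, Lemma \ref{lem:PhiKU} shows that $A^\wedge_\ell$ and $B^\wedge_\ell$ are finite products of Lubin--Tate theories of height one over finite fields. By the Goerss--Hopkins--Miller theorem \cite[Corollary 7.6]{GH}, the space of $E_\infty$ maps between two Lubin--Tate theories of the same height is the discrete set of morphisms between their formal groups. Over a torsion-free ring, an isomorphism of formal groups is determined by its derivative. Hence $\Map(A,\widehat{B})$ is discrete, and its points are distinguished by their effect on homotopy groups.

Next we consider maps to a rational $E_\infty$ ring $C$. Choose a unit $u\in\pi_2A$. The free rational $E_\infty$ ring on a unit of degree $2$ is $\bQ[u^{\pm1}]$, and $A_{\bQ}$ is \'etale over it. By \cite[Corollary 7.5.4.6]{HA}, evaluation on $\pi_0$ and on $u$ gives an equivalence
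\begin{equation}\label{eq:rational}
\Map(A,C)\simeq\Hom(\pi_0A,\pi_0C)\times(\Omega^{\infty+2}C)^\times,
\end{equation}
where the last factor is the union of the components of units.

Fix $f\in\s{L}(A)$. Since $\pi_*B\to\pi_*T$ is injective, every point of $\s{L}(A)$ has the same effect on homotopy groups as $f$. Hence $\s{L}(A)$ lies over a single point of $\Map(A,\widehat{B})$. As $T$ is rational, it follows that $\s{L}(A)$ is the fiber of
\[
\Map(A,B_{\bQ})\longrightarrow\Map(A,C),\qquad C=\widehat{B}_{\bQ}\times T,
\]
over the image of $f$. The map $\pi_*B_{\bQ}\to\pi_*C$ is injective, so by \eqref{eq:rational}, evaluation on $u$ identifies this fiber with the fiber of $\Omega^{\infty+2}B_{\bQ}\to\Omega^{\infty+2}C$ over the image of $f(u)$. Thus
\[
\s{L}(A)\simeq\Omega^{\infty+3}(C/B_{\bQ}).
\]
The cofiber $C/B_{\bQ}$ is rational and has homotopy only in even degrees, so this is a $\bQ$-space.

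The same argument applies to $A'$. If we choose $u$ to be the image of a unit $u'\in\pi_2A'$, then the two identifications are compatible, and the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KU}]
Suppose $\s{N}_{\cI}(R)$ contains a point $\nu$, with images $\nu_n$ in the tower of Corollary \ref{cor:tower}. By induction on $n$, it is enough to show that the fiber of $\s{N}_n\to\s{N}_{n-1}$ over $\nu_{n-1}$ is connected. We consider the factor for a subgroup $H$ of order $n$. The point $\nu$ makes each space below nonempty.

If $H$ is not cyclic, then $\Phi^HR=T_HR=0$, and the factor is contractible. It is also contractible if $H$ has no admissible orbit other than $H/H$. So suppose that $H$ is cyclic and that $\partial^+(G/H)$ is nonempty. This category is the full subcategory of the orbit category of $H$ on the admissible $H/K$ with $K\neq H$. The factor is $\s{L}^{hW_GH}$, where
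\[
\s{L}=\lim_{H/K}\s{L}_K,\qquad\s{L}_K=\s{L}(\Phi^KR).
\]
By Lemma \ref{lem:lifts}, this is a limit of $\bQ$-spaces and equivalences.

If $H/K$ and $H/K'$ are admissible, then so is $H/(K\cap K')$, because it is an orbit in their product. Hence there is a smallest $K_0$ for which $H/K_0$ is admissible. Restrict the diagram to the automorphism group of $H/K_0$, and then right Kan extend it. The value of the result at $H/K$ is $(\s{L}_{K_0})^{h(K/K_0)}$. In the sequence
\[
\s{L}_K\longrightarrow(\s{L}_{K_0})^{h(K/K_0)}\longrightarrow\s{L}_{K_0},
\]
the composite is an equivalence. By Lemma \ref{lem:Qspace}, the middle term is connected and the second map is injective on homotopy groups, so the first map is an equivalence too. Thus the diagram is right Kan extended, and $\s{L}\simeq(\s{L}_{K_0})^{h(H/K_0)}$. Two more applications of Lemma \ref{lem:Qspace} show that $\s{L}$ and $\s{L}^{hW_GH}$ are $\bQ$-spaces. In particular, the factor is connected.
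\end{proof}

\section{NSMCs and Mackey functors}\label{sec:NSMC}

In this last section, we locate NSMCs among all $\cI$-symmetric monoidal categories. By the latter we mean product-preserving functors $\ul{C}$ from $\Theta_{\cI}$ to the $(2,1)$-category of small categories, as in Example \ref{ex:const}.

The restriction of $\ul{C}$ to $\Theta_1$ is the symmetric monoidal category $D=\ul{C}(G/e)$ with its $G$-action. By the dual of Lemma \ref{lem:kan}, restriction has a right adjoint $b$, and $(bD)(G/H)=D^{hH}$. This is the Borel construction of \cite[Example 2.6]{HH} and \cite[Appendix A]{CHLL}. Its transfer for an $H$-set $T$ sends an equivariant family $x=(x_t)_{t\in T}$ to the tensor product $\bigotimes_Tx\in D^{hH}$, on which $H$ acts through the symmetry isomorphisms.

\begin{defn}
We call $\ul{C}$ \emph{separated} if the unit $\ul{C}\to bD$ is fully faithful at every orbit.
\end{defn}

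A separated $\ul{C}$ thus amounts to $D$ together with replete full subcategories $\ul{C}(G/H)\subset D^{hH}$ that are closed under restriction, conjugation, and admissible indexed tensor products.

Let $\s{O}$ be one of two operads in $G$-categories. The first is Rubin's operad $\mathcal{SM}_{\cT}$ for a set of exponents $\cT$, whose algebras are the $\cT$-NSMCs \cite[Theorem 5.6]{Rubin}. In this case, $\cI$ is the indexing system generated by $\cT$. The second is Guillou and May's operad $\s{P}_G$, whose algebras are the permutative $G$-categories \cite{GM}. In this case, $\cI$ is complete. We use three properties that they share \cite[\S3, Theorem 5.7]{Rubin}, \cite{GM}.
\begin{enumerate}[label=(\roman*)]
\item The operad $\s{O}$ is $\Sigma$-free, and there is a unique morphism between any two objects of $\s{O}(m)$.
\item An $H$-set $T$ is in $\cI$ if and only if its graph subgroup $\Gamma(T)$ fixes an object of $\s{O}(|T|)$.
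\item If $D'$ is a permutative category with a strict $G$-action, then the levelwise symmetric monoidal structure on $\Fun(\bT G,D')$ extends to an $\s{O}$-action. Here $\bT G$ is the translation category of $G$.
\end{enumerate}

\begin{const}
Let $\s{C}$ be an $\s{O}$-algebra. Strict fixed points embed fully faithfully in homotopy fixed points. Suppose that $w\in\s{O}(|T|)$ is fixed by $\Gamma(T)$, and that $x\in\s{C}^{\times T}$ is strictly fixed by $H$. Then $w(x)$ is strictly fixed by $H$. By (i), the isomorphism from $w$ to the standard tensor product satisfies Rubin's twisted equivariance condition \cite[Definition 2.3]{Rubin}. This says precisely that it induces an isomorphism
\begin{equation}\label{eq:untwist}
w(x)\cong\textstyle\bigotimes_Tx\qquad\text{in }\s{C}^{hH}.
\end{equation}
By (ii), the essential images of the functors $\s{C}^H\to\s{C}^{hH}$ are therefore closed under admissible indexed tensor products. They form a subfunctor of $b\s{C}$, which we call the \emph{Mackey functor of $\s{C}$}.
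\end{const}

\begin{thm}\label{thm:NSMC}
An $\cI$-symmetric monoidal category is equivalent to the Mackey functor of an $\s{O}$-algebra if and only if it is separated.
\end{thm}

\begin{proof}
The Mackey functor of an $\s{O}$-algebra is separated by construction. Conversely, let $\ul{C}\subset bD$ be separated. By the usual strictification, $D$ is equivalent to a permutative category $D'$ with a strict $G$-action. Let $\s{D}=\Fun(\bT G,D')$, which is an $\s{O}$-algebra by (iii). Then $\s{D}\simeq D$ as symmetric monoidal categories with $G$-action, and $\s{D}^H\simeq D^{hH}$ for every $H$.

Let $Z_H$ be the set of objects of $\s{D}^H$ that lie in $\ul{C}(G/H)$, and let $Z=\coprod_HG/H\times Z_H$. There is an evident $G$-map $Z\to\mathrm{Ob}(\s{D})$. It sends $K$-fixed points into $\ul{C}(G/K)$, because $\ul{C}$ is closed under restriction and conjugation. Let $\s{C}$ be the category whose objects form the free $\mathrm{Ob}(\s{O})$-algebra on $Z$, and whose morphisms are the morphisms between their images in $\s{D}$. Then $\s{C}$ is an $\s{O}$-algebra, and $\s{C}\to\s{D}$ is a strict algebra map and an underlying equivalence.

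The image of $\s{C}^H$ contains $Z_H$. On the other hand, since $\s{O}$ is $\Sigma$-free, every $H$-fixed object of $\s{C}$ has the form $w(z)$, where $w$ is fixed by some $\Gamma(T)$ and $z:T\to Z$ is an $H$-map. The set $T$ is admissible by (ii), so \eqref{eq:untwist} shows that the image of $w(z)$ lies in $\ul{C}(G/H)$. Hence the Mackey functor of $\s{C}$ is $\ul{C}$.
\end{proof}

\begin{rem}
This explains why the definition of a NSMC needs no axioms relating different norms. In the separated case, the map $B\to MA$ of Theorem \ref{thm:glue} is fully faithful at every stage, so lifting $\theta$ through it is a property. For a general $\cI$-symmetric monoidal category, the lift is additional data, and the gluing theorem says that it is the only additional data.
\end{rem}

\end{document}
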